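\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Sweeping out signed Shintani cones]{Sweeping out the signed Shintani cones of a number field with one complex place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Espinoza's theorem, which provides an explicit signed fundamental domain for the totally positive units of a number field with one complex place and at least one real place. The cones, their signs and their boundary faces are exactly his. We parametrize all the cones by one closed formula, in which the generators of the Colmez cones turn around the origin one at a time, and we obtain the signed count from a change of variables in a Gaussian integral. No gluing of simplices and no algebraic topology is needed.
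\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Shintani's approach to the zeta functions of a number field $k$ rests on a geometric fact: the totally positive units of $k$ have a fundamental domain made of finitely many simplicial cones with generators in $k$ \cite{Sh1}\cite{Sh2}. His theorem does not say which cones to take. For totally real $k$, Colmez \cite{Co} wrote down cones that work when the units satisfy certain sign conditions. D\'iaz y D\'iaz and Friedman \cite{DF} showed by topological degree theory that the same cones work for any maximal set of independent totally positive units, provided that each cone is counted with a sign. Charollois, Dasgupta and Greenberg \cite{CDG} gave a second proof, based on Colmez's theorem and a cocycle relation.

Espinoza \cite{Es} constructed such a signed fundamental domain when $k$ has one complex place and $r>0$ real places. Espinoza and Friedman \cite{EF} later treated all fields that are not totally complex. Both proofs have two stages. The first builds a simplicial complex adapted to the arguments of the units, and verifies that its simplices meet along faces and match under a lattice of translations. This allows affine maps defined on the separate simplices to be glued into a map between quotient manifolds. The second stage compares the global degree of that map with its local degrees.

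Here we prove the theorem of \cite{Es} without the first stage, and with calculus in place of the second. The argument runs as follows.
\begin{enumerate}[\bf 1.]
\item We define a map $f:\R^{r+2}\to\C^*\times\R_+^r$ by the single formula \eqref{f}. Its continuity and its equivariance under the units are visible from the formula.
\item On certain disjoint open cells, $f$ parametrizes Espinoza's cones and their translates, and its Jacobian gives his signs. The cells do not fill $\R^{r+2}$, and we never ask how they fit together, because outside them the Jacobian vanishes almost everywhere (Proposition~\ref{cells}).
\item We have $f=\exp(L+P)$, with $L$ linear and invertible and $P$ bounded (Proposition~\ref{log}). Such a map $L+P$ obeys the change of variables formula as if it were bijective (Lemma~\ref{change}), and this forces the signed count to be $1$.
\end{enumerate}

The idea is already present in the cubic field $\Q(\gamma)$, $\gamma^3+\gamma^2-1=0$, of \cite[Example 1]{Es}. Let $\alpha_0,\alpha_1,\alpha_2$ be totally positive elements whose arguments at the complex place are near $0$, $2\pi/3$, $4\pi/3$. Consider a plane cone with two moving generators, the first running around the triangle $\alpha_0,\alpha_1,\alpha_2$ and the second around the triangle $\gamma\alpha_0,\gamma\alpha_1,\gamma\alpha_2$. If they take turns, their successive positions are
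\begin{multline*}
(\alpha_2,\gamma\alpha_0)\to(\alpha_2,\gamma\alpha_1)\to(\alpha_0,\gamma\alpha_1)\to(\alpha_0,\gamma\alpha_2)\\
\to(\alpha_1,\gamma\alpha_2)\to(\alpha_1,\gamma\alpha_0)\to(\alpha_2,\gamma\alpha_0).
\end{multline*}
Each move sweeps out a cone with three generators, and these are the six cones, some of them degenerate, of that example. In general we give every generator the same periodic motion, made of short moves separated by rests, with a delay that is an affine function of the exponents of its unit. Espinoza's order relation then simply records who moves first.

Several ingredients are borrowed. The plan of comparing a parametrization of the cones with the exponential map is that of \cite{DF}, \cite{Es} and \cite{EF}. The last two papers also control the complex place by confining generators to a sector, and ordering vertices by fractional parts appears in \cite[\S2.1]{EF}. The treatment of boundary faces is Colmez's, as presented in \cite{DF} and \cite{CDG}. Advancing one vertex at a time is known in mesh generation as tent pitching (see \cite{EGSU}). Finally, Lemma~\ref{change} is a relative of Lax's change of variables formula \cite{La}, and its proof adapts the device by which Milnor \cite{Mi} and Rogers \cite{Ro} proved Brouwer's fixed point theorem. Our contribution is formula \eqref{f} and the proof built on it. We assume no result from any of these papers.

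\section{The signed fundamental domain}\label{domain}

Let $k$ have one complex place and $r>0$ real places. We regard $k$ as a subring of $\C\times\R^r$, whose elements we write as $z=(z^{(1)},\dots,z^{(r+1)})$, and we identify $\C\times\R^r$ with $\R^{r+2}$ through
$$z\mapsto\big(\re z^{(1)},\im z^{(1)},z^{(2)},\dots,z^{(r+1)}\big).$$
Put $\R_+:=(0,\infty)$ and $X:=\C^*\times\R_+^r$. Let $\varepsilon_1,\dots,\varepsilon_r$ generate a subgroup $V$ of finite index in the group of totally positive units of $k$. By Dirichlet's unit theorem, $u\mapsto\varepsilon^u:=\varepsilon_1^{u_1}\cdots\varepsilon_r^{u_r}$ is an isomorphism from $\Z^r$ to $V$, and
$$R:=\det(\Log\varepsilon_1,\dots,\Log\varepsilon_r)\ne0,\qquad\text{where }\ \Log z:=\big(\log|z^{(j)}|\big)_{1\le j\le r}.$$
The group $V$ acts freely on $X$ by multiplication. We take $\arg$ in $[-\pi,\pi)$.

\subsection{Espinoza's algorithm}

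We recall the construction of \cite[\S2]{Es}, grouping its seven steps into four.

\begin{enumerate}[\bf 1.]
\item Choose an integer $N\ge3$, and elements $\alpha_l=\alpha(l)\in k\cap X$ $(l\in\Z)$ depending only on $l$ modulo $N$, such that
$$\eta_l:=\arg\!\big(\alpha_l^{(1)}\e^{-2\pi il/N}\big)\qquad\text{satisfies}\qquad|\eta_l|<\frac{\pi}{2N}.$$
All congruences below are modulo $N$.

\item For $\zeta\in\C^*$ let $\m(\zeta):=\lceil-N\arg(\zeta)/2\pi\rceil$. For $\sigma$ in the symmetric group $S_r$ and $1\le t,t'\le r+1$, let
$$f_{t,\sigma}:=\prod_{j<t}\varepsilon_{\sigma(j)},\qquad\xi_\sigma(t,t'):=\big(f_{t,\sigma}^{-1}f_{t',\sigma}\big)^{(1)},\qquad\xi_\sigma(t):=\xi_\sigma(r+1,t).$$
Write $t\prec_\sigma t'$ when both of the following hold:
\begin{gather}
\m(\xi_\sigma(t,t'))\equiv\m(\xi_\sigma(t'))-\m(\xi_\sigma(t)),\label{order1}\\
\m(\xi_\sigma(t,t'))+\m(\xi_\sigma(t',t))\equiv1\quad\text{or}\quad t'<t.\label{order2}
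\end{gather}
Lemma~\ref{times} will show that this is a strict total order. Define $\rho_\sigma\in S_{r+1}$ by $\rho_\sigma(r+1)\prec_\sigma\dots\prec_\sigma\rho_\sigma(1)$.

\item For $\mu=(\sigma,q,n)$ in $\widetilde S_r:=S_r\times\{1,\dots,r+1\}\times\{0,\dots,N-1\}$, put $p:=\rho_\sigma(q)$ and
\begin{align*}
f_{t,\mu}&:=\begin{cases}
f_{t,\sigma}\,\alpha\big(\m(\xi_\sigma(t))+n+1\big)&\text{if }t\prec_\sigma p,\\
f_{t,\sigma}\,\alpha\big(\m(\xi_\sigma(t))+n\big)&\text{otherwise,}
\end{cases}\qquad(1\le t\le r+1),\\
f_{r+2,\mu}&:=f_{p,\sigma}\,\alpha\big(\m(\xi_\sigma(p))+n+1\big),\\
w_\mu&:=\sgn(\sigma)\cdot\sign\det(f_{1,\mu},\dots,f_{r+2,\mu})\,/\sign R\ \in\ \{0,\pm1\}.
\end{align*}

\item If $w_\mu\ne0$, expand $e_{r+2}:=(0,\dots,0,1)\in\C\times\R^r$ as $\sum_td_{t,\mu}f_{t,\mu}$. No $d_{t,\mu}$ is zero (Lemma~\ref{trace}). Define
\begin{equation}\label{cone}
C_\mu:=\sum_{t=1}^{r+2}\R_{t,\mu}\cdot f_{t,\mu},\qquad
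\R_{t,\mu}:=\begin{cases}[0,\infty)&\text{if }d_{t,\mu}>0,\\(0,\infty)&\text{if }d_{t,\mu}<0.\end{cases}
\end{equation}
In \cite{Es} the condition $d_{t,\mu}>0$ is phrased as saying that $e_{r+2}$ and $f_{t,\mu}$ lie on the same side of the hyperplane spanned by the other generators.
\end{enumerate}

\begin{theorem}[{Espinoza \cite[Theorem 1]{Es}}]\label{Main}
The pairs $(C_\mu,w_\mu)$ with $w_\mu\ne0$ form a signed fundamental domain for $V$ acting on $X=\C^*\times\R_+^r$. In other words, the numbers $\#(C_\mu\cap V\cdot z)$ are bounded independently of $z\in X$, and
\begin{equation}\label{Basic}
\sum_{\substack{\mu\in\widetilde S_r\\ w_\mu\ne0}}w_\mu\,\#(C_\mu\cap V\cdot z)=1\qquad\text{for every }z\in X.
\end{equation}
\end{theorem}

\section{Construction of $f$}

\subsection{The argument at the complex embedding}

We begin by turning the orders $\prec_\sigma$ into a timetable. Let $u_{t,\sigma}\in\{0,1\}^r$ have its ones in the positions $\sigma(1),\dots,\sigma(t-1)$, so that $f_{t,\sigma}=\varepsilon^{u_{t,\sigma}}$. For $\delta>0$ and $x\in\R^r$ put
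$$\theta_j:=\frac{N}{2\pi}\arg\varepsilon_j^{(1)},\qquad h(x):=\sum_{j=1}^r(\theta_j-\delta)(x_j-1),\qquad h_t=h_{t,\sigma}:=h(u_{t,\sigma}).$$
The number $\delta$ breaks ties, and it will also be the duration of a move. We write $\{a\}:=a-\lfloor a\rfloor$ for the fractional part of $a\in\R$.

\begin{lemma}\label{times}
If $\delta>0$ is small enough, then for all $\sigma\in S_r$ and $1\le t,t'\le r+1$,
\begin{enumerate}[$(i)$]
\item $\m(\xi_\sigma(t))\equiv-\lfloor h_t\rfloor$;
\item $t\prec_\sigma t'$ if and only if $\{h_t\}<\{h_{t'}\}$;
\item $\delta\le|\{h_t\}-\{h_{t'}\}|\le1-\delta$ whenever $t\ne t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_t$ be the value of $h_t$ at $\delta=0$, so that $h_t=g_t+(r+1-t)\delta$ and $g_{r+1}=0$. For small $\delta$ we have $\lfloor h_t\rfloor=\lfloor g_t\rfloor$ and
\begin{equation}\label{ties}
\{h_{t'}\}-\{h_t\}=\{g_{t'}\}-\{g_t\}+(t-t')\delta.
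\end{equation}
This gives (iii) for small $\delta$, whether or not $\{g_t\}=\{g_{t'}\}$.

Since $2\pi(g_{t'}-g_t)/N$ is an argument of $\xi_\sigma(t,t')$, we have $\m(\xi_\sigma(t,t'))\equiv\lceil g_t-g_{t'}\rceil$. In particular $\m(\xi_\sigma(t))\equiv-\lfloor g_t\rfloor$, which is (i). Condition \eqref{order1} now reads $\lceil\{g_t\}-\{g_{t'}\}\rceil\equiv0$, that is, $\{g_t\}\le\{g_{t'}\}$. The congruence in \eqref{order2} reads $\lceil g_t-g_{t'}\rceil+\lceil g_{t'}-g_t\rceil\equiv1$, that is, $\{g_t\}\ne\{g_{t'}\}$. So $t\prec_\sigma t'$ means that either $\{g_t\}<\{g_{t'}\}$, or $\{g_t\}=\{g_{t'}\}$ and $t'<t$. By \eqref{ties}, this is (ii) for small $\delta$.
\end{proof}

Fix $\delta\in(0,1)$ so small that Lemma~\ref{times} holds and
\begin{equation}\label{delta}
|\eta_l|+\frac{2\pi}{N}(r+1)\delta\le\frac{\pi}{2N}\qquad(l\in\Z).
\end{equation}

\subsection{The map $f$}

Let $A:\R\to\C\times\R^r$ be the path that runs from $\alpha_l$ to $\alpha_{l+1}$ during $[l,l+\delta]$ and then rests until time $l+1$:
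\begin{align*}
A(l+\lambda\delta)&:=(1-\lambda)\alpha_l+\lambda\alpha_{l+1}&&(l\in\Z,\ 0\le\lambda\le1),\\
A(y)&:=\alpha_{l+1}&&(l\in\Z,\ l+\delta\le y\le l+1).
\end{align*}
It is Lipschitz and has period $N$.

We also need the usual hat function on $\R^r$. Let $b(x)$ be the length of the interval $[0,1)\cap\bigcap_{j=1}^r[x_j,x_j+1)$. The function $b$ is Lipschitz, and it vanishes unless $|x_j|<1$ for all $j$. For $u\in\Z^r$, the number $b(x-u)$ is the measure of the set of $\tau\in[0,1)$ such that $\lceil x_j-\tau\rceil=u_j$ for all $j$. Hence $\sum_ub(x-u)=1$. The same description shows that for $x$ in the open simplex
$$\Delta_\sigma:=\{x\in\R^r\mid1>x_{\sigma(1)}>\dots>x_{\sigma(r)}>0\}$$
the only nonzero terms of this sum are
\begin{equation}\label{bt}
b_t:=b(x-u_{t,\sigma})=x_{\sigma(t-1)}-x_{\sigma(t)}\qquad(1\le t\le r+1),
\end{equation}
where $x_{\sigma(0)}:=1$ and $x_{\sigma(r+1)}:=0$.

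For $v=(s,x,y)\in\R\times\R^r\times\R=\R^{r+2}$, define
\begin{equation}\label{f}
f(s,x,y):=\e^s\sum_{u\in\Z^r}b(x-u)\,\varepsilon^u\,A\big(y+h(x)-h(u)\big)\ \in\ \C\times\R^r.
\end{equation}
The sum is locally finite, so $f$ is locally Lipschitz. As $h(x)-h(u)$ depends only on $x-u$, we have
\begin{equation}\label{equiv}
f\big(v+(s',u,Nm)\big)=\e^{s'}\varepsilon^uf(v)\qquad(s'\in\R,\ u\in\Z^r,\ m\in\Z).
\end{equation}

\subsection{The cones swept out by $f$}

For $\mu=(\sigma,q,n)\in\widetilde S_r$ and $p=\rho_\sigma(q)$, let
$$D_\mu:=\big\{(s,x,y)\ \big|\ x\in\Delta_\sigma,\ \ 0<y+h(x)-n-\{h_{p,\sigma}\}<\delta\big\}.$$
By \emph{cells} we mean the open sets $D_\mu+(0,u,Nm)$ with $\mu\in\widetilde S_r$, $u\in\Z^r$, $m\in\Z$. Let $Z$ be the union of the boundaries of the cells and of the sets $\R\times(u+\partial\Delta_\sigma)\times\R$. This union is locally finite, so $Z$ is a closed null set. We write $f'$ for the Jacobian matrix of $f$, and $C_\mu^\circ$ for the interior of $C_\mu$.

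\begin{proposition}\label{cells}
The cells are pairwise disjoint, $f$ is smooth outside $Z$, and the following hold.
\begin{enumerate}[$(i)$]
\item At points lying neither in $Z$ nor in a cell, $\det f'=0$.
\item On the cell $D_\mu+(0,u,Nm)$ we have $\sign\det f'=w_\mu\sign R$. If $w_\mu\ne0$, then $f$ maps this cell bijectively onto $\varepsilon^uC_\mu^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sets $u+\Delta_\sigma$ are disjoint and their closures cover $\R^r$. Multiplication by $\varepsilon^u$ has determinant $1$. By \eqref{equiv}, we may therefore fix $\sigma$, consider only points with $x\in\Delta_\sigma$, and take $u=0$, $m=0$ in (ii). With $Y:=y+h(x)$, we have at these points
\begin{equation}\label{local}
f(s,x,y)=\e^s\sum_{t=1}^{r+1}b_t\,f_{t,\sigma}\,A(Y-h_t).
\end{equation}
The cells over $\Delta_\sigma$ are given by the conditions $Y\in l+\{h_p\}+(0,\delta)$, one for each $l\in\Z$ and $1\le p\le r+1$. These intervals are disjoint by Lemma~\ref{times}~(iii). Away from their endpoints, \eqref{local} is smooth. Away from their closures, every $A(Y-h_t)$ is locally constant, so $\partial f/\partial y=0$. Only (ii) remains to be proved.

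On $D_\mu$ write $Y=n+\{h_p\}+\lambda\delta$, with $0<\lambda<1$. By Lemma~\ref{times}~(i),
$$A(Y-h_t)=A\big(\m(\xi_\sigma(t))+n+\beta_t\big),\qquad\beta_t:=\{h_p\}-\{h_t\}+\lambda\delta.$$
By the other two parts of that lemma, $\beta_t\in[\delta,1]$ if $t\prec_\sigma p$, and $\beta_t\in[\delta-1,0]$ if $p\prec_\sigma t$. Thus $f_{t,\sigma}A(Y-h_t)$ equals $f_{t,\mu}$ for $t\ne p$, while for $t=p$ it equals $(1-\lambda)f_{p,\mu}+\lambda f_{r+2,\mu}$. Consequently, on $D_\mu$,
\begin{equation}\label{c}
f=\sum_{t=1}^{r+2}c_tf_{t,\mu},\qquad c:=\e^s\big(b_1,\dots,b_{p-1},(1-\lambda)b_p,b_{p+1},\dots,b_{r+1},\lambda b_p\big).
\end{equation}
The map $c:D_\mu\to\R_+^{r+2}$ is a bijection. Indeed, $(s,x)\mapsto\e^s(b_1,\dots,b_{r+1})$ is a bijection from $\R\times\Delta_\sigma$ to $\R_+^{r+1}$, and $\lambda$ splits the $p$-th entry into two arbitrary positive parts.

To find the sign of $\det c'$, add the last entry of $c$ to the $p$-th, and then, for $1\le t\le r+1$, replace the $t$-th entry by the sum of the entries in positions $t,\dots,r+1$. These operations have determinant $1$, and by \eqref{bt} they turn $c$ into
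$$\e^s\big(1,x_{\sigma(1)},\dots,x_{\sigma(r)},\lambda b_p\big).$$
In the variables $s,x_{\sigma(1)},\dots,x_{\sigma(r)},y$ this map has a triangular Jacobian matrix, with positive diagonal $\e^s,\dots,\e^s,\e^sb_p/\delta$. Hence $\sign\det c'=\sgn(\sigma)$, and (ii) follows from \eqref{c} and the definition of $w_\mu$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}

\subsection{A logarithm of $f$}

The componentwise exponential $\exp:\C\times\R^r\to X$ is a surjective homomorphism with positive Jacobian determinant. Its kernel is $\Z\omega$, where $\omega:=(2\pi i,0,\dots,0)$. Let $\log:X\to\C\times\R^r$ be the branch given by $\arg$, and define a linear map $L:\R^{r+2}\to\C\times\R^r=\R^{r+2}$ by
$$L(s,x,y):=s\,(1,\dots,1)+\sum_{j=1}^rx_j\log\varepsilon_j+\frac yN\,\omega,$$
where $(1,\dots,1)$ is the unit element of the ring $\C\times\R^r$.

\begin{proposition}\label{log}
We have $\det L=2\pi(r+2)R/N$, and
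$$f(v)=\exp\big(L(v)+P(v)\big)\qquad(v\in\R^{r+2}),$$
where $P$ is bounded, Lipschitz, smooth outside $Z$, and invariant under translation by $\R\times\Z^r\times N\Z$.
\end{proposition}

\begin{proof}
Expanding $\det L$ along its last column gives $(-1)^r2\pi/N$ times the determinant with rows $\big(1,\log|\varepsilon_1^{(j)}|,\dots,\log|\varepsilon_r^{(j)}|\big)$, $1\le j\le r+1$. Add to the last of these rows twice the first row, and once each of the rows in between. As the units have norm $1$, it becomes $(r+2,0,\dots,0)$. So this determinant is $(-1)^r(r+2)R$, which proves the first claim.

Next we show that every component of
$$Q(v):=f(v)\exp\!\big(-L(s,x,y+\tfrac12)\big)$$
has positive real part. By \eqref{f} and the definition of $A$, the vector $f(v)$ is a nonempty sum of positive multiples of elements $\varepsilon^u\alpha_l$ for which
$$|x_j-u_j|<1\quad(1\le j\le r),\qquad l-1<y+h(x)-h(u)<l+\delta.$$
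This settles the real components. These inequalities also show that the number $\nu:=l-y-\sum_j\theta_j(x_j-u_j)$ satisfies $|\nu-\frac12|<\frac12+(r+1)\delta$. The contribution of $\varepsilon^u\alpha_l$ to $Q(v)^{(1)}$ has argument $\frac{2\pi}N(\nu-\frac12)+\eta_l$, and by \eqref{delta},
$$\Big|\frac{2\pi}N\Big(\nu-\frac12\Big)+\eta_l\Big|<\frac\pi N+\frac\pi{2N}\le\frac\pi2.$$
Thus $\re Q(v)^{(1)}>0$, as claimed.

It follows that $P:=\log Q+L(0,0,\frac12)$ is, like $f$, locally Lipschitz and smooth outside $Z$. Clearly $f=\exp(L+P)$. By \eqref{equiv}, $Q$ is invariant under $\R\times\Z^r\times N\Z$, and hence so is $P$. This group is cocompact in $\R^{r+2}$, so $P$ is bounded and Lipschitz.
\end{proof}

\subsection{Preliminary results}

For $a\in\R^d$ and $\kappa>0$, consider the Gaussian
$$\varphi_{a,\kappa}(v):=(\kappa/\pi)^{d/2}\,\e^{-\kappa\sum_j(v_j-a_j)^2}.$$
It has integral $1$ over $\R^d$, and the formula defines an entire function on $\C^d$. The next lemma takes the place of degree theory.

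\begin{lemma}\label{change}
Let $L:\R^d\to\R^d$ be linear and invertible, and let $P:\R^d\to\R^d$ be bounded, Lipschitz, and smooth outside a closed null set $Z$. Then $G:=L+P$ satisfies
$$\int_{\R^d}\varphi_{a,\kappa}\big(G(v)\big)\det G'(v)\,dv=\sign\det L\qquad(a\in\R^d,\ \kappa>0).$$
\end{lemma}

\begin{proof}
For $\tau\in\C$ put
$$I(\tau):=\int_{\R^d\smallsetminus Z}\varphi_{a,\kappa}\big(L(v)+\tau P(v)\big)\det\!\big(L+\tau P'(v)\big)\,dv.$$
The integrand is entire in $\tau$. As $P$ and $P'$ are bounded, it is $O\big(\e^{-\kappa|L(v)|^2/2}\big)$, uniformly for $\tau$ in any bounded set. Therefore $I$ is entire.

Let $\tau$ be real and small enough that $\tau L^{-1}P$ is a contraction. Then $L+\tau P$ is a bijection of $\R^d$ by the contraction principle, and its Jacobian determinant has the sign of $\det L$ outside $Z$. Being Lipschitz, it maps $Z$ to a null set. The ordinary change of variables formula gives $I(\tau)=\sign\det L$. By the identity theorem, this holds also for $\tau=1$.
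\end{proof}

For the boundary faces we need the fact announced before \eqref{cone}. We repeat the argument of \cite[Lemma 9]{DF}.

\begin{lemma}\label{trace}
If $w_\mu\ne0$, then $d_{t,\mu}\ne0$ for $1\le t\le r+2$.
\end{lemma}

\begin{proof}
As $[k:\Q]=r+2$, there is a nonzero $\gamma\in k$ with $\mathrm{Tr}_{k/\Q}(\gamma f_{t',\mu})=0$ for the $r+1$ indices $t'\ne t$. The real linear form $z\mapsto2\re(\gamma^{(1)}z^{(1)})+\sum_{j\ge2}\gamma^{(j)}z^{(j)}$ vanishes at these $f_{t',\mu}$, but its value at $e_{r+2}$ is $\gamma^{(r+1)}\ne0$.
\end{proof}

\subsection{End of the proof}

From now on, $(\mu,u)$ runs over the pairs with $w_\mu\ne0$ and $u\in\Z^r$. Since $V$ acts freely on $X$, the number $\#(C_\mu\cap V\cdot z)$ counts the $u$ with $z\in\varepsilon^uC_\mu$. So the left-hand side of \eqref{Basic} is
$$S(z):=\sum_{(\mu,u):\ z\in\varepsilon^uC_\mu}w_\mu\qquad(z\in X).$$

\smallskip\noindent\emph{Finiteness.}
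Define $\ell:X\to\R^r$ by $\ell\big(\exp L(s,x,y)\big):=x$. This is well defined and continuous, because $L$ is invertible and $\omega=L(0,0,N)$. By Proposition~\ref{cells}, any $z\in\varepsilon^uC_\mu^\circ$ equals $f(s,x,y)$ for some $(s,x,y)$ with $x\in u+[0,1]^r$. By Proposition~\ref{log}, $\ell(f(s,x,y))-x$ is bounded. Hence there is a constant $K$, independent of $\mu$, $u$ and $z$, such that
$$|\ell(z)-u|\le K.$$
By continuity this holds for all $z\in X$ in the closure of $\varepsilon^uC_\mu$. It follows that $\#(C_\mu\cap V\cdot z)\le(2K+1)^r$, and that each compact subset of $X$ meets the closures of only finitely many $\varepsilon^uC_\mu$.

\smallskip\noindent\emph{Points on no boundary.}
Let $G:=L+P$ as in Proposition~\ref{log}, so that $f=\exp\circ\, G$. Outside $Z$, the determinants $\det G'$ and $\det f'$ have the same sign. Moreover, $G\big(v+(0,0,Nm)\big)=G(v)+m\omega$ for $m\in\Z$. As $\Z\omega$ is the kernel of $\exp$, Proposition~\ref{cells}~(ii) shows that $G$ restricts to a diffeomorphism
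$$\bigcup_{m\in\Z}\big(D_\mu+(0,u,Nm)\big)\ \longrightarrow\ \exp^{-1}(\varepsilon^uC_\mu^\circ)$$
whose Jacobian determinant has sign $w_\mu\sign R=w_\mu\sign\det L$. The sets on the left are disjoint, and by the same proposition $\det G'=0$ almost everywhere outside them. We apply Lemma~\ref{change} and change variables on each of these sets:
$$1=\sum_{(\mu,u)}w_\mu\int_{\exp^{-1}(\varepsilon^uC_\mu^\circ)}\varphi_{a,\kappa}(v)\,dv=\int_{\R^{r+2}}\varphi_{a,\kappa}(v)\,S(\exp v)\,dv.$$
The second equality holds because the cones overlap boundedly and the preimages of their boundaries are null sets.

Suppose that $z=\exp a$ lies on the boundary of no $\varepsilon^uC_\mu$. By the finiteness just proved, $S\circ\exp$ is bounded, and it is constant near $a$. Letting $\kappa\to\infty$, we get $S(z)=1$.

\smallskip\noindent\emph{Arbitrary points.}
Let $z\in X$ and put $z_\tau:=z+\tau e_{r+2}\in X$ for $0\le\tau\le1$. Consider one of the finitely many cones $\varepsilon^uC_\mu$ whose closures meet this segment. In the basis $(\varepsilon^uf_{t,\mu})_t$, the coordinates of $z_\tau$ are
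$$a_t+\tau\,d_{t,\mu}/(\varepsilon^u)^{(r+1)}\qquad(1\le t\le r+2),$$
where the $a_t$ are those of $z$, and $(\varepsilon^u)^{(r+1)}>0$. By Lemma~\ref{trace} and \eqref{cone}, for all small $\tau>0$ the $t$-th coordinate is nonzero, and it is positive exactly when $a_t\in\R_{t,\mu}$. Thus, for small $\tau>0$, the point $z_\tau$ lies on the boundary of no $\varepsilon^uC_\mu$, and it lies in the same cones $\varepsilon^uC_\mu$ as $z$. We conclude that $S(z)=S(z_\tau)=1$. \qed

\begin{thebibliography}{EGSU}

\bibitem[CDG]{CDG} P. Charollois, S. Dasgupta and M. Greenberg, \emph{Integral Eisenstein cocycles on $\mathrm{GL}_n$, II: Shintani's method}, Comment.\ Math.\ Helv.\ \textbf{90} (2015), 435--477; arXiv:1411.0954.

\bibitem[Co]{Co} P. Colmez, \emph{R\'esidu en $s=1$ des fonctions z\^eta $p$-adiques}, Invent.\ Math.\ \textbf{91} (1988), 371--389.

\bibitem[DF]{DF} F. D\'iaz y D\'iaz and E. Friedman, \emph{Signed fundamental domains for totally real number fields}, Proc.\ London Math.\ Soc.\ (3) \textbf{108} (2014), 965--988; arXiv:1303.3989.

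\bibitem[EGSU]{EGSU} J. Erickson, D. Guoy, J. M. Sullivan and A. \"Ung\"or, \emph{Building space-time meshes over arbitrary spatial domains}, arXiv:cs/0206002 (2002).

\bibitem[Es]{Es} M. Espinoza, \emph{Signed Shintani cones for number fields with one complex place}, J. Number Theory \textbf{145} (2014), 496--539; arXiv:1903.07095.

\bibitem[EF]{EF} M. Espinoza and E. Friedman, \emph{Twisters and signed fundamental domains for number fields}, Ann.\ Inst.\ Fourier \textbf{70} (2020), 479--521; arXiv:1903.07089.

\bibitem[La]{La} P. D. Lax, \emph{Change of variables in multiple integrals}, Amer.\ Math.\ Monthly \textbf{106} (1999), 497--501.

\bibitem[Mi]{Mi} J. Milnor, \emph{Analytic proofs of the ``hairy ball theorem'' and the Brouwer fixed point theorem}, Amer.\ Math.\ Monthly \textbf{85} (1978), 521--524.

\bibitem[Ro]{Ro} C. A. Rogers, \emph{A less strange version of Milnor's proof of Brouwer's fixed-point theorem}, Amer.\ Math.\ Monthly \textbf{87} (1980), 525--527.

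\bibitem[Sh1]{Sh1} T. Shintani, \emph{On evaluation of zeta functions of totally real algebraic number fields at non-positive integers}, J. Fac.\ Sci.\ Univ.\ Tokyo, Sec.\ IA \textbf{23} (1976), 393--417.

\bibitem[Sh2]{Sh2} T. Shintani, \emph{A remark on zeta functions of algebraic number fields}, in Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Springer, Berlin, 1981.

\end{thebibliography}
\end{document}
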